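\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\title{Stable standing waves below the ground state for the critical NLS equation outside non-trapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

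\begin{document}
\maketitle

\begin{abstract}
We study the focusing mass-critical nonlinear Schr\"odinger equation outside a smooth obstacle, with Dirichlet conditions. In the whole space, every solution with mass below that of the ground state $Q$ scatters. We prove that, in every dimension $d\ge2$, this fails outside some non-trapping obstacles: the energy has orbitally stable local minimizers with mass below that of $Q$. For $d\ge3$ we find the exact range of masses below that of $Q$ for which this can happen. Its lower endpoint is the mass of the Lane--Emden solution in a ball. For slightly supercritical powers we deduce that scattering below the mass-energy threshold, which is known outside strictly convex obstacles in $\R^3$, does not extend to non-trapping ones.
\end{abstract}
\noindent{\footnotesize \textbf{AMS-Subject Classification}. 35Q55; 35B35; 35J20; 35P25.}

\section{Introduction}

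Let $d\ge2$. By an \emph{obstacle} we mean a compact region $\cO\subset\R^d$ with $C^\infty$ boundary and connected complement $\Omega$. We write $\nu$ for the unit normal pointing into $\Omega$. We are concerned with the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\pa_t\Phi+\Delta\Phi+|\Phi|^{p-1}\Phi=0\ \text{ in }\Omega,\qquad \Phi=0\ \text{ on }\pa\Omega,\qquad p=1+\frac4d,
\end{equation}
whose energy and mass are
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1},\qquad M(u)=\int|u|^2 .
\]
Functions in $H^1_0(\Omega)$ are complex valued, and are extended by zero to $\R^d$. Critical points of $E$ at fixed mass solve
\begin{equation}\label{stat}
-\Delta u+\lambda u=|u|^{p-1}u,\qquad u\in H^1_0(\Omega),
\end{equation}
and give the standing waves $e^{i\lambda t}u$. A \emph{bound state} is a nontrivial solution of \eqref{stat} with $\lambda>0$.

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^p$ in $H^1(\R^d)$, which is unique \cite{Kw}, and let $\mu_Q=M(Q)$. The sharp Gagliardo--Nirenberg inequality \cite{W83} reads
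\begin{equation}\label{coerc}
E(u)\ge\frac12\Big(1-\Big(\frac{M(u)}{\mu_Q}\Big)^{2/d}\Big)\|\nabla u\|_2^2\qquad\forall u\in H^1(\R^d).
\end{equation}
Thus solutions of \eqref{nls} with mass $\mu<\mu_Q$ are bounded in $H^1$. At such a mass the infimum of $E$ is $0$, as one sees by spreading the mass, and it is not attained. Without the obstacle, Dodson \cite{Dod} proved that all these solutions scatter. The following is known about the effect of the boundary.
\begin{enumerate}
\item \emph{Non-trapping obstacles.} If all rays of geometrical optics escape, the linear flow has the same local smoothing as in $\R^d$, and the Cauchy theory is built on this fact \cite{BGT,PV}.
\item \emph{Defocusing equations.} Large data scattering has been proved outside star-shaped obstacles and some of their generalizations, see \cite{PV,AS}. For the energy-critical wave equation it is conjectured to hold outside every non-trapping obstacle \cite{LL}.
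\item \emph{Focusing equations.} Outside a strictly convex obstacle in $\R^3$, solutions below the Euclidean mass-energy threshold scatter. This is due to Killip, Visan and Zhang \cite{KVZ} for the cubic power, and to Yang \cite{Y} for powers between $7/3$ and $5$. Solutions at the threshold are studied in \cite{DLR}.
\item \emph{Standing waves.} For a bound state, the Pohozaev identity gives $4E(u)=-\int_{\pa\Omega}(x\cdot\nu)|\pa_\nu u|^2$. By \eqref{coerc}, star-shaped obstacles carry no bound state with mass below $\mu_Q$. Solutions with prescribed mass in exterior domains have been found for subcritical \cite{LM} and supercritical \cite{AM} powers, and outside a ball \cite{SH}. Stable standing waves with mass below $\mu_Q$ do exist in bounded domains \cite{FM,NTV}. On the line, bound states generated by scattering resonances of a potential are studied in \cite{TW}.
\end{enumerate}
This leaves open whether the Euclidean threshold remains a scattering threshold outside a general non-trapping obstacle. We show that it does not.

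We first fix the terminology. A \emph{ray} is a Lipschitz curve $\gamma$ in $\overline\Omega$ with $|\dot\gamma|=1$ a.e.\ and $\ddot\gamma=\nu(\gamma)\,\mathfrak m$ in the sense of distributions, where $\mathfrak m$ is a nonnegative Radon measure carried by $\gamma^{-1}(\pa\Omega)$. This class contains reflected rays, gliding rays and their limits. The obstacle is \emph{non-trapping} if, for every ball, there is a bound on the length of the time intervals that a ray can spend in it.

A \emph{solution} of \eqref{nls} is a weak solution in $L^\infty_{\rm loc}([0,T);H^1_0)\cap C([0,T);L^2)$ with $M(\Phi(t))=M(\Phi(0))$ and $E(\Phi(t))\le E(\Phi(0))$. Solutions exist for every datum in $H^1_0(\Omega)$, for a time depending only on a bound for its norm \cite[Thm.~3.3.5]{Caz}. We do not need uniqueness.

We call $\mu$ a \emph{stable mass} for $\Omega$ if there is a non-empty compact set $\cM\subset H^1_0(\Omega)$ such that:
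\begin{itemize}
\item every $u\in\cM$ is a local minimizer of $E$ on $\{M=\mu\}$ and, up to a constant phase, a positive bound state;
\item $\cM$ is orbitally stable: for each $\eps>0$, every solution starting close enough to $\cM$ in $H^1_0$ stays within distance $\eps$ of $\cM$, and therefore can be continued for all times.
\end{itemize}
Solutions starting near $\cM$ keep a fixed amount of mass in a fixed ball. They do not scatter, because solutions of the linear equation tend to zero in $L^2_{\rm loc}(\overline\Omega)$.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there exist a non-trapping obstacle, diffeomorphic to a closed ball, and $0<\mu_1<\mu_2<\mu_Q$, such that every $\mu\in[\mu_1,\mu_2]$ is a stable mass. In particular, there is a non-empty open set of data in $H^1_0(\Omega)$ with mass below $\mu_Q$ whose solutions do not scatter.
\end{theorem}

For $d\ge3$ we can say exactly which masses below $\mu_Q$ occur. Let $U$ be the unique positive solution of the Lane--Emden problem
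\[
-\Delta U=U^p\ \text{ in }B_1,\qquad U=0\ \text{ on }\pa B_1,
\]
which is radial \cite{GNN}, and set $\mu_*=M(U)$. By scaling, any other ball gives the same number.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $d\ge2$. Every bound state, on any open subset of $\R^d$, has mass strictly larger than $\mu_*$. In particular $\mu_*<\mu_Q$.
\item[(ii)] Let $d\ge3$, $\mu_*<\mu_1<\mu_2<\mu_Q$ and $\eps>0$. There is an obstacle $\cO$, diffeomorphic to a closed ball and with $\overline B_1\subset\cO\subset\overline B_2$, for which every $\mu\in[\mu_1,\mu_2]$ is a stable mass, and such that:
\begin{itemize}
\item[(a)] no ray stays in $B_\rho$ for a time longer than $2(1+\eps)\rho$, for any $\rho>0$;
\item[(b)] $x\cdot\nu\ge-\eps$ on $\pa\Omega$;
\item[(c)] there is $\psi\in C^\infty(\overline\Omega)$ with $\nabla^2\psi\ge\frac12I$ in $\overline\Omega$ and $\pa_\nu\psi>0$ on $\pa\Omega$.
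\end{itemize}
\end{itemize}
\end{theorem}

By (a), rays escape almost as fast as in the absence of the obstacle. Property (c) is a classical sufficient condition for the decay of linear waves \cite{Str,MRS}. In (b) one cannot take $\eps=0$, by item 4 above.

The same obstacles give counterexamples for supercritical powers. For $q>p$, let $E_q$ and $Q_q$ be the energy and the ground state with $q$ in place of $p$, and let $s=\frac d2-\frac2{q-1}$. The threshold conditions of \cite{KVZ,Y} are
\begin{equation}\label{thresh}
M(u)^{1-s}E_q(u)^s<M(Q_q)^{1-s}E_q(Q_q)^s,\qquad
M(u)^{1-s}\|\nabla u\|_2^{2s}<M(Q_q)^{1-s}\|\nabla Q_q\|_2^{2s}.
\end{equation}

\begin{theorem}\label{thm:super}
Let $\Omega$ be one of the domains constructed in Theorems \ref{thm:main} and \ref{thm:sharp}, and let $\mu\in[\mu_1,\mu_2]$. If $q>p$ is close enough to $p$, then $\mu$ is a stable mass for the equation with power $q$, and the elements of the stable set satisfy \eqref{thresh}.
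\end{theorem}

Hence the theorem of \cite{Y} becomes false if ``strictly convex'' is replaced by ``non-trapping''. Our argument does not reach the cubic equation in $\R^3$. We also do not prove that all solutions with mass below $\mu_*$ scatter, and for $d=2$ we do not determine the optimal range of stable masses.

The proofs have three steps.

\textbf{Step 1: the threshold $\mu_*$.} We symmetrize as in \cite{Tal}, and compare the result with a radial solution in a ball, in the spirit of \cite{Chi}. The superlinear equation has no pointwise comparison principle. We recover one by using the enclosed mass as the independent variable.

\textbf{Step 2: an energy barrier.} We minimize $E$ among functions having at least a given amount of mass in a given ball. A strict inequality between two infima makes this constraint inactive. This device was used on metric graphs in \cite[Sec.~4]{PSV}.

\textbf{Step 3: barriers that do not trap rays.} For $d\ge3$ we attach many radial needles to a ball. Where the needles are relatively thick they act as a wall, and where they are very thin the energy does not see them. Both effects are familiar from perforated domains \cite{RT,CM}. We show that the thickness can be varied in this way while keeping (c). In the plane needles have positive capacity, so we use a bent channel that widens slowly towards its mouth. That bends attract linear waves is known from \cite{ES,GJ}; we prove that the bend also holds a concentrated soliton.

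Section \ref{sec:lower} contains Step 1 and Section \ref{sec:cpt} contains Step 2. The obstacles are built in Section \ref{sec:main}, and supercritical powers are treated in Section \ref{sec:super}.

\section{Proof of Theorem \ref{thm:sharp}(i)}\label{sec:lower}

We prove a comparison result which will be used in both directions.

\begin{proposition}\label{prop:comp}
Let $u\neq0$ solve \eqref{stat} on an open set, with $\lambda\ge0$. Let $w$ be a positive radial solution of \eqref{stat} on a ball, with $\lambda$ replaced by $-\beta\le0$. Then $M(u)\ge M(w)$, and the inequality is strict if $\lambda>0$.
\end{proposition}

Since $p$ is Sobolev subcritical, $u$ is bounded, by Moser iteration. Let $v=v(r)$ be the symmetric decreasing rearrangement of $|u|$, and let $R_1=\sup\{r:v(r)>0\}\le\infty$.

\begin{lemma}\label{lem:tal}
The function $v$ is locally Lipschitz on $(0,R_1)$, and for a.e.\ $r\in(0,R_1)$
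\[
-r^{d-1}v'(r)\le\int_0^rv^p\,s^{d-1}\,ds ,
\]
with strict inequality if $\lambda>0$.
\end{lemma}

\begin{proof}
Let $0<r<r'<R_1$ with $v(r)>v(r')$, and set $T(\zeta)=\min\{(\zeta-v(r'))_+,\,v(r)-v(r')\}$. We test \eqref{stat} with $T(|u|)u/|u|$ and use the P\'olya--Szeg\H o inequality:
\[
\int|\nabla T(v)|^2\le\int|\nabla T(|u|)|^2\le\int(v^p-\lambda v)\,T(v).
\]
The function $T(v)$ equals $v(r)-v(r')$ in $B_r$ and vanishes outside $B_{r'}$. Applying the Cauchy--Schwarz inequality on $(r,r')$ to the left hand side, we get
\[
r^{d-1}\,\frac{v(r)-v(r')}{r'-r}\le\int_0^{r'}v^ps^{d-1}\,ds-\lambda\int_0^rv\,s^{d-1}\,ds .
\]
This gives the Lipschitz bound, and the claim at the points where $v'<0$. Where $v'=0$ the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:poh}
Let $h=-rw'/w$. Then, inside the ball,
\[
\Gamma:=h^2-(d-2)h+\beta r^2+\Big(1-\frac2d\Big)r^2w^{4/d}\ge0 .
\]
\end{lemma}

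\begin{proof}
Let $f(w)=w^p+\beta w$. Since $-\Delta w=f(w)>0$, we have $w'<0$. The function
\[
P(r)=r^d(w')^2+(d-2)r^{d-1}ww'+\frac{d-2}d\,r^dwf(w)
\]
vanishes at $0$, and the equation gives
\[
P'=r^dw'\Big[-2f(w)+\frac{d-2}d\big(f(w)+wf'(w)\big)\Big].
\]
The bracket is negative, because $wf'\le pf$ and $\frac{d-2}d(p+1)=2-\frac8{d^2}$. Therefore $\Gamma\ge r^{2-d}w^{-2}P\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Set $v_1=v$, $v_2=w$, $\beta_1=0$, $\beta_2=\beta$. On the interval where $v_i>0$, define
\[
m=\int_0^rv_i^2s^{d-1}ds,\qquad Y_i=r^dv_i^2,\qquad h_i=\frac{r^{2-d}}{v_i}\int_0^r(v_i^p+\beta_iv_i)s^{d-1}ds .
\]
We regard $Y_i$, $h_i$ and $r=r_i$ as functions of $m\in(0,\bar m_i)$, where $\bar m_i=M(v_i)/|S^{d-1}|$. They are locally Lipschitz. Moreover $Y_i\to0$ as $m\to\bar m_i$. This is clear if $v_i$ has bounded support, and otherwise it holds because $v_i$ is decreasing and in $L^2(\R^d)$.

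We have $-rv_i'/v_i\le h_i$, with equality for $i=2$. Since $r\,dm/dr=Y_i$ and $r^2v_i^{4/d}=Y_i^{2/d}$, derivatives with respect to $m$ satisfy
\begin{equation}\label{sys}
Y_i'\ge d-2h_i,\qquad h_i'\le\frac{h_i^2-(d-2)h_i+\beta_ir_i^2}{Y_i}+Y_i^{2/d-1},
\end{equation}
with equalities for $i=2$. As $m\to0$, we have $Y_i/m\to d$, while $h_i$ and $\Gamma$ are $O(m^{2/d})$.

We claim that $h_1\le h_2$ for $m<\bar m:=\min\{\bar m_1,\bar m_2\}$. Let $b(m)=\sup_{(0,m]}(h_1-h_2)_+$. By \eqref{sys},
\[
Y_2(m)-Y_1(m)\le2m\,b(m).
\]
For fixed $m$, consider
\[
\Psi(Y)=\frac{h_2^2-(d-2)h_2+\beta r_2^2}{Y}+Y^{2/d-1},\qquad Y>0 .
\]
The function $-Y^2\Psi'(Y)$ is nondecreasing in $Y$, and at $Y=Y_2$ it equals $\Gamma\ge0$. Hence
\[
\Psi(Y_1)-\Psi(Y_2)\le\Gamma\,\frac{(Y_2-Y_1)_+}{Y_1Y_2}.
\]
At a.e.\ point where $h_1>h_2$, it follows from \eqref{sys} that
\[
(h_1-h_2)'\le\frac{(h_1-h_2)(h_1+h_2-d+2)}{Y_1}+\Psi(Y_1)-\Psi(Y_2)\le\Big(\frac{h_1+h_2}{Y_1}+\frac{2m\Gamma}{Y_1Y_2}\Big)b(m).
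\]
The last coefficient is continuous on $(0,\bar m)$, and it is $O(m^{2/d-1})$ at $0$. Gronwall's lemma gives $b\equiv0$, as claimed.

Consequently $Y_1-Y_2$ is nondecreasing on $(0,\bar m)$, and it vanishes at $0$. If $\bar m_1<\bar m_2$, its limit at $\bar m$ would be $-Y_2(\bar m_1)<0$, which is impossible. If $\lambda>0$, the first inequality in \eqref{sys} is strict for $i=1$. Then $Y_1-Y_2$ is strictly increasing, and $\bar m_1=\bar m_2$ is excluded as well.
\end{proof}

The choice $w=U$ proves Theorem \ref{thm:sharp}(i), the inequality $\mu_*<\mu_Q$ being the case $u=Q$. The choice $u=U$ gives information on
\[
e(\mu)=\inf\{E(u):u\in H^1_0(B_1),\ M(u)=\mu\},\qquad0<\mu<\mu_Q .
\]
The next statement can also be deduced from the uniqueness theorem in \cite{NTV}.

\begin{corollary}\label{cor:e}
The function $e$ is strictly decreasing on $(\mu_*,\mu_Q)$.
\end{corollary}

\begin{proof}
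By \eqref{coerc}, compactness and symmetrization, $e(\mu)$ is attained by a positive radial function $w$, which solves \eqref{stat} for some $\lambda$. If $\mu>\mu_*$, Proposition \ref{prop:comp} with $u=U$ rules out $\lambda\le0$. The function $t\mapsto E(tw)$ has the form $At^2-Bt^{p+1}$ with $A,B>0$, and its derivative at $t=1$ is $-\lambda\mu<0$. So it decreases on $[1,\infty)$, and $e(t^2\mu)<e(\mu)$ whenever $\mu<t^2\mu<\mu_Q$.
\end{proof}

\section{Compactness and stability under a localized mass constraint}\label{sec:cpt}

Given an obstacle, a ball $K\subset\R^d$ and $0<\eta<\mu<\mu_Q$, we define
\begin{equation}\label{AB}
\begin{split}
\cA&=\Big\{u\in H^1_0(\Omega):\ M(u)\le\mu,\ \int_K|u|^2\ge\eta\Big\},\\
\cB&=\Big\{u\in H^1_0(\Omega):\ M(u)\le\mu,\ \int_K|u|^2=\eta\Big\}.
\end{split}
\end{equation}
The following criterion is a variant of \cite[Prop.~4.1]{PSV}. Relaxing the mass constraint to an inequality makes $\cA$ weakly closed, so that no rearrangement is needed.

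\begin{proposition}\label{prop:gap}
If
\begin{equation}\label{gap}
\inf_{\cA}E<\inf_{\cB}E,
\end{equation}
then $\mu$ is a stable mass, with $\cM$ the set of minimizers of $E$ in $\cA$.
\end{proposition}

We first record a consequence of the Brezis--Lieb lemma \cite{BL}. Suppose that $u_n\rightharpoonup u\ne0$ in $H^1(\R^d)$ and $M(u_n)\le\mu$. Then $M(u_n-u)\le\mu$ for large $n$, and \eqref{coerc} gives a constant $c>0$ such that
\begin{equation}\label{lsc}
E(u_n)=E(u)+E(u_n-u)+o(1)\ge E(u)+c\|\nabla(u_n-u)\|_2^2+o(1).
\end{equation}

\begin{lemma}\label{lem:cpt}
Assume \eqref{gap}. Every minimizing sequence in $\cA$ has a subsequence converging in $H^1_0(\Omega)$. Every $u\in\cM$ has mass $\mu$, satisfies $\int_K|u|^2>\eta$, and is a positive bound state up to a constant phase.
\end{lemma}

\begin{proof}
A minimizing sequence $\{u_n\}$ is bounded, by \eqref{coerc}. Along a subsequence it converges weakly, and strongly in $L^2(K)$, to some $u\in\cA$. By \eqref{lsc}, $u\in\cM$ and $\nabla u_n\to\nabla u$ in $L^2$.

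Let $u$ be any element of $\cM$. By \eqref{gap}, $\int_K|u|^2>\eta$. So $tu\in\cA$ for $t<1$ close to $1$. If $M(u)<\mu$, the same holds for $t>1$ close to $1$. The only positive critical point of $j(t)=E(tu)$ is a strict maximum. It follows that $j'(1)<0$ and $M(u)=\mu$. In particular, the subsequence above converges also in $L^2$.

Thus $u$ is a local minimizer on $\{M=\mu\}$, and it solves \eqref{stat} with $\lambda\mu=-j'(1)>0$. Since $|u|\in\cM$, the strong maximum principle gives $|u|>0$ in $\Omega$. Finally $\|\nabla u\|_2=\|\nabla|u|\|_2$, so the phase of $u$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
By Lemma \ref{lem:cpt}, only stability remains to be proved. We argue as in \cite{CL}. Let $\Phi_n$ be solutions with $\dist(\Phi_n(0),\cM)\to0$. By \eqref{coerc}, they are bounded in $H^1_0$, uniformly in $t$ and in large $n$. Let $\tilde\Phi_n=(\mu/M(\Phi_n))^{1/2}\Phi_n$. Then
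\[
\sup_tE(\tilde\Phi_n(t))\le\inf_\cA E+o(1),
\]
so that, for large $n$, $\tilde\Phi_n(t)$ never belongs to $\cB$. The function $t\mapsto\int_K|\tilde\Phi_n(t)|^2$ is continuous, and it exceeds $\eta$ at $t=0$. Hence $\tilde\Phi_n(t)\in\cA$ for all $t$. For any choice of times $t_n$, the sequence $\tilde\Phi_n(t_n)$ is then minimizing, and Lemma \ref{lem:cpt} gives $\dist(\Phi_n(t_n),\cM)\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}(ii)}\label{sec:main}

We have to build non-trapping obstacles satisfying \eqref{gap}. Section \ref{sub:needles} proves Theorem \ref{thm:sharp}(ii), which contains Theorem \ref{thm:main} for $d\ge3$. Section \ref{sub:plane} deals with $d=2$. In both cases, rays are controlled by a standard convexity argument (cf.\ \cite{MRS}).

\begin{lemma}\label{lem:ray}
Let $Z\subset\overline\Omega$ be compact, and let $\psi$ be smooth near $Z$, with $\nabla^2\psi\ge cI>0$ on $Z$ and $\pa_\nu\psi\ge0$ on $Z\cap\pa\Omega$. If a ray stays in $Z$ during a time interval of length $T$, then $cT^2\le8(\max_Z\psi-\min_Z\psi)$.
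\end{lemma}

\begin{proof}
On that interval, $(\psi\circ\gamma)''=\nabla^2\psi(\dot\gamma,\dot\gamma)+\pa_\nu\psi\,\mathfrak m\ge c$. It suffices to compare the value of $\psi\circ\gamma$ at the midpoint with its values at the endpoints.
\end{proof}

\subsection{Obstacles with radial needles in dimension $d\ge3$}\label{sub:needles}

Let $\mu_*<\mu_1<\mu_2<\mu_Q$, and fix $\eta\in(\mu_*,\mu_1)$. Let $|x_0|=7/4$, $\rho_3=1/5$ and $\rho_2=1/6$. By Corollary \ref{cor:e}, we can choose $\rho_1<\rho_2$ and a number $E_0$ with
\begin{equation}\label{E0}
\rho_1^{-2}e(\mu_1)<E_0<\rho_2^{-2}e(\eta).
\end{equation}
Set $D_i=B(x_0,\rho_i)$. By scaling, the least energy in $H^1_0(D_i)$ at mass $\mu$ is $\rho_i^{-2}e(\mu)$. Note that
\begin{equation}\label{range}
\frac1{25}<2-|x|<\frac12\qquad\text{in }D_3 .
\end{equation}
Fix $\chi\in C_c^\infty(D_2)$ with $0\le\chi\le1$ and $\chi=1$ in $D_1$, and let $\Lambda\ge1$ be a bound for $|\nabla\chi|$.

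The obstacle depends on three small parameters $\delta,\ell,\kappa\in(0,1)$, which will be chosen in this order. Let $\{\omega_j\}$ be a maximal $4\ell$-separated subset of $S^{d-1}$, and let $\vartheta(\omega)$ be the geodesic distance from this set. We write $\omega=x/|x|$. Let $S$ be smooth and nondecreasing, with $S(t)=t$ for $t\le1/2$ and $S(t)=1$ for $t\ge1$. We define
\[
a=\frac{\delta\ell}{20\Lambda},\qquad\Theta(\omega)=S\Big(\frac{\vartheta(\omega)^2}{a^2}\Big),\qquad\tau(x)=1-(1-\kappa)\chi(x),
\]
\[
F(x)=\Theta(\omega)-(2-|x|)\,\tau(x)^2,\qquad\cO=\{0\}\cup\{x\neq0:F(x)\le0\}.
\]
The function $F$ is smooth away from $0$, negative for $|x|<1$ and positive for $|x|>2$. So $\overline B_1\subset\cO\subset\overline B_2$. By \eqref{range},
\begin{equation}\label{needle}
\cO\cap D_3=\Big\{x\in D_3:\ \vartheta(\omega)\le a\,\tau(x)\sqrt{2-|x|}\Big\}.
\end{equation}
In other words, a needle runs along each direction $\omega_j$, and it is thinned by the factor $\kappa$ where it crosses $D_1$.

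\begin{lemma}[Geometry]\label{lem:geo}
Given $\eps>0$, if $\delta$ is small enough then, for all $\ell$ and $\kappa$, the set $\cO$ is an obstacle diffeomorphic to a closed ball, and it satisfies (a), (b) and (c).
\end{lemma}

\begin{proof}
Let $G$ be smooth, concave and nondecreasing, with $G(t)=t$ for $t\le1/2$ and $G$ constant for $t\ge1$. Set
\[
b=\frac{a\kappa}5,\qquad\varrho=\sqrt{\vartheta^2+b^2},\qquad\beta(\omega)=\delta\ell^2G\Big(\frac\varrho\ell\Big),\qquad\psi(x)=\frac{|x|^2}2\big(1+\beta(\omega)\big).
\]
The function $\beta$ is smooth, and it is constant outside the disjoint caps of radius $\ell$ centered at the points $\omega_j$. On these caps $\varrho$ is geodesically convex. Writing $\nabla_S$ for derivatives on the sphere, we get
\[
0\le\beta\le\delta,\qquad|\nabla_S\beta|\le\delta,\qquad\nabla_S^2\beta=\delta G''\,\nabla_S\varrho\otimes\nabla_S\varrho+\delta\ell\,G'\,\nabla_S^2\varrho\ge-C\delta I,
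\]
where $C$ depends only on $G$. Therefore
\begin{equation}\label{psi}
\begin{split}
\nabla\psi&=(1+\beta)x+\tfrac12|x|\nabla_S\beta,\\
\nabla^2\psi&=(1+\beta)I+\tfrac12\big(\omega\otimes\nabla_S\beta+\nabla_S\beta\otimes\omega+\nabla_S^2\beta\big)\ge(1-C\delta)I .
\end{split}
\end{equation}
In particular $|\nabla\psi|\le5$ in $\overline B_2\setminus\{0\}$. We compute
\[
\nabla\psi\cdot\nabla F=\tfrac12\nabla_S\beta\cdot\nabla_S\Theta+(1+\beta)|x|\tau^2-2(2-|x|)\,\tau\,\nabla\tau\cdot\nabla\psi .
\]
The first term is nonnegative, since $\beta$ and $\Theta$ are nondecreasing functions of $\vartheta$. The second is positive, and the third vanishes outside $D_2$.

On $\{F=0\}\cap D_2$ we have $\vartheta=a\tau\sqrt{2-|x|}\in[b,a]$ and $\varrho\le\ell/2$. There
\[
|\nabla_S\beta|=\frac{\delta\ell\,\vartheta}{\varrho}\ge\frac{\delta\ell}{\sqrt2},\qquad|\nabla_S\Theta|=\frac{2\tau\sqrt{2-|x|}}a .
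\]
So the first term is at least $14\Lambda\tau\sqrt{2-|x|}$, while the modulus of the third is at most $10\Lambda\tau\sqrt{2-|x|}$. We conclude that
\[
\nabla\psi\cdot\nabla F>0\qquad\text{on }\{F=0\}.
\]

It follows that $\pa\cO=\{F=0\}$ is smooth and that $\pa_\nu\psi>0$. Along each integral curve of $\nabla\psi$, $|x|$ increases from $0$ to $\infty$, and $F$ can cross zero only upwards. Hence each such curve meets $\pa\cO$ exactly once, transversally. This shows that $\cO$ is diffeomorphic to a closed ball and that $\Omega$ is connected.

Finally, let $\delta$ be small. Then \eqref{psi} gives (c). Together with $\pa_\nu\psi>0$, it also gives $x\cdot\nu\ge-\delta$, hence (b). Lemma \ref{lem:ray} with $Z=\overline\Omega\cap\overline B_\rho$ bounds the time spent in $B_\rho$ by $2\rho\sqrt{(1+\delta)/(1-C\delta)}$, hence (a).
\end{proof}

We now fix $\delta$, and take $K=D_2$ in \eqref{AB}.

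\begin{lemma}[Lower bound in $\cB$]\label{lem:B}
If $\ell$ is small enough, then $\inf_\cB E\ge E_0$ for every $\kappa\in(0,1)$ and every $\mu\in[\mu_1,\mu_2]$.
\end{lemma}

\begin{proof}
Otherwise there are obstacles $\cO_n$ with $\ell_n\to0$, and functions $u_n\in H^1_0(\R^d\setminus\cO_n)$, such that
\[
M(u_n)\le\mu_2,\qquad\int_{D_2}|u_n|^2=\eta,\qquad E(u_n)<E_0 .
\]
By \eqref{coerc}, we may assume that $u_n\rightharpoonup u$ in $H^1(\R^d)$. Then $\int_{D_2}|u|^2=\eta$.

In the shell $A=D_3\setminus\overline D_2$ we have $\tau=1$. By maximality of the set $\{\omega_j\}$, \eqref{range} and \eqref{needle}, each ball of radius $10\ell_n$ contained in $A$ contains a ball of radius $a_n/10$ on which $u_n$ vanishes. The ratio $a_n/\ell_n$ does not depend on $n$. Given a compact set $A'\subset A$, we cover it by such balls, with bounded overlap, and apply the Poincar\'e inequality on each of them:
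\[
\int_{A'}|u_n|^2\le C\ell_n^2\|\nabla u_n\|_2^2\to0 .
\]
Thus $u=0$ in $A$, and $u$ is the sum of a function $u'\in H^1_0(D_2)$ and a function $u''\in H^1(\R^d)$ vanishing in $D_3$. By \eqref{coerc}, $E(u'')\ge0$. Then \eqref{lsc} gives
\[
E_0\ge\liminf_nE(u_n)\ge E(u')+E(u'')\ge\rho_2^{-2}e(\eta),
\]
against \eqref{E0}.
\end{proof}

\begin{lemma}[Upper bound in $\cA$]\label{lem:A}
Fix $\ell$. If $\kappa$ is small enough, then $\inf_\cA E<E_0$ for every $\mu\in[\mu_1,\mu_2]$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the finitely many lines $\R\omega_j$. Since $d\ge3$, $\Sigma$ has zero capacity, and $C_c^\infty(D_1\setminus\Sigma)$ is dense in $H^1_0(D_1)$. By \eqref{E0}, there is $z\in C_c^\infty(D_1\setminus\Sigma)$ with $M(z)=\mu_1$ and $E(z)<E_0$. By \eqref{needle}, $\cO\cap D_1\subset\{\vartheta\le a\kappa\}$. So, for small $\kappa$, the support of $z$ lies in $\Omega$, and $z\in\cA$.
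\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Choose $\delta$ by Lemma \ref{lem:geo}, then $\ell$ by Lemma \ref{lem:B}, then $\kappa$ by Lemma \ref{lem:A}. Condition \eqref{gap} holds for every $\mu\in[\mu_1,\mu_2]$, and Proposition \ref{prop:gap} applies.
\end{proof}

\subsection{Planar obstacles with a bent channel}\label{sub:plane}

Let $d=2$, so that $p=3$. Fix a smooth unit speed curve $\mathbf c:\R\to\R^2$ with $\mathbf c(0)=0$, whose tangent angle is nonincreasing, equal to $\pi/2$ for $s\le-1$ and to $0$ for $s\ge0$. It bounds a closed convex set $\cC$, a rounded quadrant, with
\[
P:=\{x_1\ge0,\ x_2\le0\}\subset\cC\subset\{x_1\ge-1,\ x_2\le0\}.
\]
Let $N(s)$ be the outer normal of $\cC$, and $\varkappa(s)\ge0$ the curvature. The map $X(s,n)=\mathbf c(s)+nN(s)$, $n>0$, defines coordinates on $\R^2\setminus\cC$, with $n=\dist(\cdot,\cC)$. We extend them to $\{x_1>1\}$ by $(s,n)=(x_1,x_2)$. The Euclidean metric is $J^2ds^2+dn^2$, with $J=1+\varkappa n$.

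Let $R$ be large and $L=10R$. Choose a smooth function $g:\R\to[-L,L]$ with
\[
g=L\ \text{ outside }(1,2R+1),\qquad g<L\ \text{ in }(1,2R+1),\qquad g=-L\ \text{ on }[2,2R].
\]
Choose also a smooth convex body $\cD\subset\{x_1\le L\}$ containing $[-2L,L]\times[-2L,2L]$, whose boundary consists of a segment $\Sigma\subset\{x_1=L\}$ and a strictly convex arc. We define
\[
\cT=\{X(s,n):\ 1<n<2R+1,\ s>g(n)\},\qquad\cO=\cD\setminus\cT .
\]
Thus $\cT$ is a channel of width $2R+O(1)$, closed at one end, which turns around the corner of $\cC$ and leaves $\cD$ through $\Sigma$. The boundary of $\cO$ is obtained from $\pa\cD$ by replacing $\{L\}\times[1,2R+1]$ with the curve $n\mapsto X(g(n),n)$. It is a smooth Jordan curve, so $\cO$ is an obstacle diffeomorphic to a disc. We set
\[
\tau=R^{-3/4}e^{-2R}.
\]

\begin{proposition}\label{prop:plane}
The obstacle $\cO$ is non-trapping. If $R$ is large enough, then $\mu=(1-\sigma)\mu_Q$ is a stable mass for every $\sigma\in[R\tau,2R\tau]$.
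\end{proposition}

The mechanism is as follows. Between two straight walls at distance $2R$, the boundary costs a soliton an energy at least of order $R^{-1/2}e^{-2R}$. At the bend the inner wall is seen almost as a point, and the cost drops to order $\tau$.

\begin{lemma}[Geometry]\label{lem:nt}
The obstacle $\cO$ is non-trapping.
\end{lemma}

\begin{proof}
Let
\[
Z=\Sigma\cup\{X(s,n):1\le n\le2R+1,\ g(n)\le s\le L\},
\]
so that $\overline\Omega\cap\cD=Z\cup\pa\cD$. On $Z\cap\pa\Omega$, the normal $\nu$ is a positive multiple of $\nabla s-g'(n)\nabla n$, and hence $\pa_\nu s>0$.

Let $\phi=s+\epsilon e^n$, with $\epsilon>0$ small. The vector $V=\pa_n-\epsilon e^n\pa_s$ spans the orthogonal complement of $\nabla\phi$. We have $\nabla^2s(\pa_n,\pa_n)=0$, $\nabla^2s(\pa_s,\pa_n)=-\varkappa/J$ and $\nabla^2n(\pa_n,\cdot)=0$. Therefore, on $Z$,
\[
\nabla^2\phi(V,V)=\epsilon e^n\Big(1+\frac{2\varkappa}J\Big)+O(\epsilon^2)>0 .
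\]
Also $\pa_\nu\phi>0$ on $Z\cap\pa\Omega$. By compactness, $\psi=e^{A\phi}$ satisfies the assumptions of Lemma \ref{lem:ray} on $Z$ when $A$ is large.

Let $\gamma$ be a ray. The function $\dist(\gamma,\cD)$ is continuous and nonnegative, and it is locally convex where it is positive, since there $\gamma$ is straight. So it is convex. The times at which $\gamma\in\cD$ thus form an interval $I$, and $\gamma$ is straight before and after $I$.

Suppose that $\gamma(t_0)\in\pa\cD\setminus\Sigma$ at an interior time $t_0$ of $I$, and let $\nu_0$ be the normal at that point. Near $t_0$ the function $\gamma\cdot\nu_0$ is convex, because $\nu\cdot\nu_0>0$, and it has a maximum at $t_0$. So it is constant. By strict convexity of the arc, $\gamma$ is constant near $t_0$, which contradicts $|\dot\gamma|=1$.

Hence $\gamma$ stays in $Z$ in the interior of $I$. Lemma \ref{lem:ray} bounds the length of $I$ independently of $\gamma$, and the statement follows.
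\end{proof}

From now on, $c$ and $C$ are positive constants independent of $R$ and $\sigma$. We recall that $\|\nabla Q\|_2^2=\frac12\|Q\|_4^4=\mu_Q$, and that $Q(r)$ and $|Q'(r)|$ are comparable to $r^{-1/2}e^{-r}$ for $r\ge1$. For $u\ne0$ we define its scale and its Gagliardo--Nirenberg deficit by
\[
k(u)=\frac{\|\nabla u\|_2}{\|u\|_2},\qquad\delta(u)=1-\frac{\mu_Q\|u\|_4^4}{2\|u\|_2^2\|\nabla u\|_2^2}\ge0 .
\]
If $M(u)=(1-\sigma')\mu_Q$, then
\begin{equation}\label{Ekd}
E(u)=\frac{\mu_Q}2\,k(u)^2(1-\sigma')\big(\sigma'+(1-\sigma')\delta(u)\big).
\end{equation}
We write $Q_{k,y}(x)=kQ(k(x-y))$. The next lemma is a known stability estimate of Bianchi--Egnell type \cite{BE}, see also \cite{CFL}. We recall its proof.

\begin{lemma}\label{lem:BE}
For every nonnegative $u\in H^1(\R^2)\setminus\{0\}$ there is $y\in\R^2$ such that
\[
\big\|(\mu_Q/M(u))^{1/2}u-Q_{k(u),y}\big\|_2^2\le C\delta(u).
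\]
\end{lemma}

\begin{proof}
By scaling, we may assume $M(u)=\|\nabla u\|_2^2=\mu_Q$. It is enough to consider sequences with $\delta(u)\to0$. By concentration-compactness \cite{Lions} and uniqueness of $Q$, they converge to $Q$ in $H^1$, up to translations. We choose the translation which minimizes the $L^2$ distance. Then $\xi=u-Q$ tends to zero in $H^1$, and it is $L^2$-orthogonal to $\pa_1Q$ and $\pa_2Q$. From $\|u\|_{H^1}=\|Q\|_{H^1}$ we get $2\int Q^3\xi=-\|\xi\|_{H^1}^2$.

The operator $L_+=-\Delta+1-3Q^2$ is $H^1$-coercive on the $L^2$-orthogonal complement of $Q^3,\pa_1Q,\pa_2Q$. Indeed, $Q$ minimizes $\|\cdot\|_{H^1}/\|\cdot\|_4$, and the kernel of $L_+$ is spanned by $\pa_1Q,\pa_2Q$ \cite{W85,Kw}. Expanding $E+\frac12M$ at its critical point $Q$, we obtain
\[
\frac{\mu_Q}2\delta(u)=E(u)=\frac12\langle L_+\xi,\xi\rangle+O(\|\xi\|_{H^1}^3)\ge c\|\xi\|_{H^1}^2 .\qedhere
\]
\end{proof}

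In \eqref{AB} we take $K=B_{6R}$, $\eta=\mu_Q/2$ and $\mu=(1-\sigma)\mu_Q$, with $\sigma\in[R\tau,2R\tau]$.

\begin{lemma}[Upper bound in $\cA$]\label{lem:A2}
There is $C_1>0$ such that, for large $R$,
\[
\inf_\cA E\le\frac{\mu_Q}2\,\sigma\Big(1+\frac{C_1}R\Big).
\]
\end{lemma}

\begin{proof}
Let $e_0=(-1,1)/\sqrt2$, $R_0=R-\frac18\log R$ and $y_0=R_0e_0$. Let
\[
W=\{x:\ 4<\dist(x,P)<2R-1,\ |x-y_0|<2R\}.
\]
We claim that
\begin{equation}\label{tail}
\int_{\R^2\setminus W}\big(Q_{1,y_0}^2+|\nabla Q_{1,y_0}|^2\big)\le C\tau .
\end{equation}
We estimate three regions separately. The region $|x-y_0|\ge2R$ contributes at most $Ce^{-4R}$.

If $\dist(x,P)\le4$, then $e_0\cdot x\le8-|x|/\sqrt2$, and so $|x-y_0|\ge R_0-8+|x|/\sqrt2$. This region contributes at most $CR^{-1}e^{-2R_0}=C\tau$.

If $\dist(x,P)\ge2R-1$, then $|x|\ge2R-1$. The half-line from $y_0$ making an angle $\theta\in[-\pi,\pi]$ with $e_0$ leaves $B_{2R-1}$ at a distance $\rho(\theta)\in[R/2,3R]$, determined by
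\[
(R_0+\rho)^2-(2R-1)^2=2R_0\rho\,(1-\cos\theta).
\]
Hence $\rho(\theta)\ge2R-1-R_0+cR\theta^2$. In polar coordinates centered at $y_0$, this region contributes at most
\[
C\int_{-\pi}^{\pi}e^{-2\rho(\theta)}\,d\theta\le CR^{-1/2}e^{-2(2R-R_0)}=C\tau .
\]
This proves \eqref{tail}.

Now let $z=(1-\dist(\cdot,W))_+\,Q_{1,y_0}$. On the support of $z$ we have $2\le n\le2R$, $|x|\le3R+1$ and $|s|<L$. So this support is contained in $\cT\cap K$. By \eqref{tail}, the quantities $\|z\|_2^2$, $\|\nabla z\|_2^2$ and $\|z\|_4^4$ differ from those of $Q$ by $O(\tau)$. Thus $k(z)^2\le1+C\tau$ and $\delta(z)\le C\tau$.

The multiple of $z$ with mass $\mu$ belongs to $\cA$. By \eqref{Ekd}, its energy is at most $\frac{\mu_Q}2(1+C\tau)(\sigma+C\tau)$. Since $\tau\le\sigma/R$, the lemma follows.
\end{proof}

\begin{lemma}[Lower bound in $\cB$]\label{lem:B2}
For large $R$,
\[
\inf_\cB E\ge\frac{\mu_Q}2\,\sigma\Big(1+\frac{2C_1}R\Big).
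\]
\end{lemma}

\begin{proof}
Suppose that, along a sequence $R\to\infty$, there are $\sigma\in[R\tau,2R\tau]$ and $u\in\cB$ with smaller energy. We may assume $u\ge0$. Write $k=k(u)$, $\ell=kR$ and $M(u)=(1-\sigma')\mu_Q$, so that $\sigma\le\sigma'\le1/2$.

\textbf{Step 1)} \emph{The deficit is small.} Since $u$ vanishes on the quarter disc $P\cap K$, the Poincar\'e inequality gives $\eta\le CR^2\|\nabla u\|_2^2$. Hence $\ell\ge c$. By \eqref{Ekd}, $\sigma'\le CR^2\sigma\to0$, and
\[
k^2\Big(\sigma(1-\sigma)+\frac14\delta(u)\Big)\le\sigma\Big(1+\frac{2C_1}R\Big).
\]
It follows that $k^2\le1+C/R$ and $k^2\delta(u)\le4\sigma(1+C/R-k^2)$. So, for a suitable constant $C_2$,
\begin{equation}\label{def}
j:=R+C_2-\ell\ge1,\qquad\delta(u)\le C\,\frac{R^2}{\ell^2}\,j\,\tau .
\end{equation}
In particular $\delta(u)\to0$. By Lemma \ref{lem:BE}, there is $y$ such that
\begin{equation}\label{two}
\int_KQ_{k,y}^2\to\frac{\mu_Q}2,\qquad\int_\cO Q_{k,y}^2\le C\delta(u).
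\end{equation}

\textbf{Step 2)} \emph{The soliton is far from the bend.} The first relation in \eqref{two} implies $\dist(y,\pa K)\le C/k=CR/\ell$. If $\ell$ were bounded along a subsequence, we would have $Q_{k,y}\ge c/R$ on $K$. This contradicts the second relation, because $P\cap K\subset\cO$. Hence $\ell\to\infty$, and eventually $5R\le|y|\le7R$.

\textbf{Step 3)} \emph{The soliton faces a flat piece of the obstacle.} We claim that, for some unit vector $e$,
\[
\Pi:=\{y+\alpha_1e+\alpha_2e^\perp:\ R+2\le\alpha_1\le2R,\ |\alpha_2|\le R/2\}\subset\cO .
\]
For any $e$ we have $\Pi\subset B_{L}\subset\cD$, so it suffices that $\Pi\cap\cT=\emptyset$. If $\dist(y,\cC)\ge R$, take $e=\nabla n(y)$. By convexity of the distance from $\cC$, we have $n\ge2R+2$ on $\Pi$.

If $\dist(y,\cC)<R$, then $y_1>-R-1$ and $y_2<R$. Since $|y|\ge5R$, either $y_1\ge R$ or $y_2\le-R$. Take $e=(0,-1)$ in the first case and $e=(1,0)$ in the second. In both cases $\Pi\subset P$, and the claim is proved.

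\textbf{Step 4)} \emph{Conclusion.} In the variable $k(x-y)$, with axes $e$ and $e^\perp$, the rectangle $\Pi$ contains $[\ell+4,\ell+5]\times[-\sqrt\ell,\sqrt\ell]$. On this set $Q^2\ge c\,\ell^{-1}e^{-2\ell}$. So \eqref{def} and \eqref{two} give
\[
c\,\ell^{-1/2}e^{-2\ell}\le\int_\Pi Q_{k,y}^2\le C\,\frac{R^2}{\ell^2}\,j\,R^{-3/4}e^{-2R}.
\]
Since $R\le\ell+j\le\ell(1+j)$, we obtain
\[
R^{1/4}\le C\Big(\frac R\ell\Big)^{3/2}j\,e^{-2j}\le C(1+j)^{5/2}e^{-2j}.
\]
The right hand side is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane} and of Theorem \ref{thm:main}]
The obstacle is non-trapping by Lemma \ref{lem:nt}. For large $R$, Lemmas \ref{lem:A2} and \ref{lem:B2} give \eqref{gap}, and Proposition \ref{prop:gap} applies. This proves Proposition \ref{prop:plane}, and hence Theorem \ref{thm:main} for $d=2$. For $d\ge3$, the theorem follows from Theorem \ref{thm:sharp}.
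\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

For $q>p$ the energy is unbounded from below at fixed mass, so we add a bound on the gradient and show that it is inactive. Let $K$ and $\eta$ be such that \eqref{gap} holds, and let $a_0=\inf_\cA E$. Fix $\mu'\in(\mu,\mu_Q)$ and $\theta$ with $(\mu'/\mu_Q)^{2/d}<\theta<1$. Fix also $L$ with
\[
L^2>L_0^2:=\frac{2(a_0+1)}{1-\theta},\qquad L^2>d\mu_Q,
\]
and let $\cX=\{u\in H^1(\R^d):M(u)\le\mu',\ \|\nabla u\|_2\le L\}$.

\begin{lemma}\label{lem:q}
We have $\sup_\cX|E_q-E|\to0$ as $q\to p^+$. Moreover, for $q$ close to $p$,
\begin{equation}\label{GNq}
\frac2{q+1}\int|u|^{q+1}\le\theta\|\nabla u\|_2^2\qquad\forall u\in\cX .
\end{equation}
\end{lemma}

\begin{proof}
Fix a Sobolev subcritical power $r>p$. Since $d(r-1)/2>2$, the Gagliardo--Nirenberg inequality gives $\int|u|^{r+1}\le C\|\nabla u\|_2^2$ on $\cX$. H\"older interpolation between this bound and \eqref{coerc} yields \eqref{GNq}. The first statement follows from the inequality
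\[
\big||z|^{q+1}-|z|^{p+1}\big|\le C(q-p)\big(|z|^2+|z|^{r+1}\big),\qquad p<q\le\frac{p+r}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
The minimizers of $E$ in $\cA$ lie in $\cX$. By Lemma \ref{lem:q}, for $q$ close to $p$,
\[
\inf_{\cA\cap\cX}E_q<\min\Big\{a_0+1,\ \inf_{\cB\cap\cX}E_q\Big\}.
\]
By \eqref{GNq}, every $u\in\cX$ with $E_q(u)\le a_0+1$ satisfies $\|\nabla u\|_2\le L_0<L$. So the gradient bound is inactive along minimizing sequences. If $u_n\in\cA\cap\cX$ and $u_n\rightharpoonup u$, then $u_n-u\in\cX$ for large $n$, and \eqref{lsc} holds for $E_q$. The proof of Lemma \ref{lem:cpt} therefore applies to $E_q$ on $\cA\cap\cX$.

Let $\Phi$ be a solution starting close to the set of minimizers. The function
\[
f(t)=2E_q(\Phi(0))+\frac2{q+1}\int|\Phi(t)|^{q+1}
\]
is continuous, and it satisfies $\|\nabla\Phi(t)\|_2^2\le f(t)$ and $f(0)<L^2$. At a first time with $f(t)=L^2$ we would have $\Phi(t)\in\cX$, and \eqref{GNq} would give $L^2\le2(a_0+1)+\theta L^2$. This is false. Hence $\Phi(t)\in\cX$, and so $\|\nabla\Phi(t)\|_2\le L_0$, for all $t$. Stability now follows as in Proposition \ref{prop:gap}.

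It remains to check \eqref{thresh}. The Pohozaev identities give
\[
\frac2{q+1}\int Q_q^{q+1}=\frac4{d(q-1)}\|\nabla Q_q\|_2^2,\qquad E_q(Q_q)=\frac sd\|\nabla Q_q\|_2^2,\qquad\frac{\|\nabla Q_q\|_2^2}{M(Q_q)}\to\frac d2\ \text{ as }q\to p^+ .
\]
For $q$ close to $p$ we must have $M(Q_q)>\mu'$. Otherwise $Q_q\in\cX$, and the first identity would contradict \eqref{GNq}. As $q\to p^+$ we have $s\to0$ and $s^s\to1$, so both right hand sides in \eqref{thresh} have lower limit at least $\mu'$. At a minimizer, both left hand sides are at most $\mu^{1-s}L^{2s}$, which tends to $\mu<\mu'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} F.~Abou Shakra. On 2D NLS on non-trapping exterior domains. arXiv:1304.7628, 2013.

\bibitem{AM} L.~Appolloni and R.~Molle. Normalized Schr\"odinger equations with mass-supercritical nonlinearity in exterior domains. arXiv:2503.09262, 2025.

\bibitem{BE} G.~Bianchi and H.~Egnell. A note on the Sobolev inequality. \emph{J. Funct. Anal.}, 100:18--24, 1991.

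\bibitem{BL} H.~Brezis and E.~H. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov. On nonlinear Schr\"odinger equations in exterior domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 21:295--318, 2004.

\bibitem{CFL} E.~A. Carlen, R.~L. Frank, and E.~H. Lieb. Stability estimates for the lowest eigenvalue of a Schr\"odinger operator. \emph{Geom. Funct. Anal.}, 24:63--84, 2014.

\bibitem{Caz} T.~Cazenave. \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics 10, 2003.

\bibitem{CL} T.~Cazenave and P.-L. Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.}, 85:549--561, 1982.

\bibitem{Chi} G.~Chiti. A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators. \emph{Z. Angew. Math. Phys.}, 33:143--148, 1982.

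\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol.~II}, pages 98--138. Pitman, 1982.

\bibitem{Dod} B.~Dodson. Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state. \emph{Adv. Math.}, 285:1589--1618, 2015.

\bibitem{DLR} T.~Duyckaerts, O.~Landoulsi, and S.~Roudenko. Threshold solutions in the focusing 3D cubic NLS equation outside a strictly convex obstacle. arXiv:2010.07724, 2020.

\bibitem{ES} P.~Exner and P.~\v Seba. Bound states in curved quantum waveguides. \emph{J. Math. Phys.}, 30:2574--2580, 1989.

\bibitem{FM} G.~Fibich and F.~Merle. Self-focusing on bounded domains. \emph{Phys. D}, 155:132--158, 2001.

\bibitem{GNN} B.~Gidas, W.-M. Ni, and L.~Nirenberg. Symmetry and related properties via the maximum principle. \emph{Comm. Math. Phys.}, 68:209--243, 1979.

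\bibitem{GJ} J.~Goldstone and R.~L. Jaffe. Bound states in twisting tubes. \emph{Phys. Rev. B}, 45:14100--14107, 1992.

\bibitem{KVZ} R.~Killip, M.~Visan, and X.~Zhang. The focusing cubic NLS on exterior domains in three dimensions. \emph{Appl. Math. Res. Express}, 2016(1):146--180, 2016.

\bibitem{Kw} M.~K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LL} D.~Lafontaine and C.~Laurent. On scattering and profile decomposition for critical nonlinear waves outside weakly trapping obstacles. arXiv:2604.15947, 2026.

\bibitem{LM} S.~Lancelotti and R.~Molle. Normalized positive solutions for Schr\"odinger equations with potentials in unbounded domains. arXiv:2208.12090, 2022.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, II. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:223--283, 1984.

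\bibitem{MRS} C.~S. Morawetz, J.~V. Ralston, and W.~A. Strauss. Decay of solutions of the wave equation outside nontrapping obstacles. \emph{Comm. Pure Appl. Math.}, 30:447--508, 1977.

\bibitem{NTV} B.~Noris, H.~Tavares, and G.~Verzini. Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains. \emph{Anal. PDE}, 7:1807--1838, 2014.

\bibitem{PSV} D.~Pierotti, N.~Soave, and G.~Verzini. Local minimizers in absence of ground states for the critical NLS energy on metric graphs. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 151:705--733, 2021.

\bibitem{PV} F.~Planchon and L.~Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:261--290, 2009.

\bibitem{RT} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.}, 18:27--59, 1975.

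\bibitem{SH} L.~Song and H.~Hajaiej. Threshold for existence, non-existence and multiplicity of positive solutions with prescribed mass for an NLS with a pure power nonlinearity in the exterior of a ball. arXiv:2209.06665, 2022.

\bibitem{Str} W.~A. Strauss. Dispersal of waves vanishing on the boundary of an exterior domain. \emph{Comm. Pure Appl. Math.}, 28:265--278, 1975.

\bibitem{Tal} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 3:697--718, 1976.

\bibitem{TW} J.~C. Turner and M.~I. Weinstein. Resonance-induced nonlinear bound states. arXiv:2510.19538, 2025.

\bibitem{W83} M.~I. Weinstein. Nonlinear Schr\"odinger equations and sharp interpolation estimates. \emph{Comm. Math. Phys.}, 87:567--576, 1983.

\bibitem{W85} M.~I. Weinstein. Modulational stability of ground states of nonlinear Schr\"odinger equations. \emph{SIAM J. Math. Anal.}, 16:472--491, 1985.

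\bibitem{Y} K.~Yang. The focusing NLS on exterior domains in three dimensions. \emph{Commun. Pure Appl. Anal.}, 16:2269--2297, 2017.

\end{thebibliography}

\end{document}
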